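\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\tM}{\widetilde M}
\newcommand{\hM}{\widehat M}
\newcommand{\tc}{\widetilde c}
\newcommand{\mE}{\mathcal E}
\newcommand{\mF}{\mathcal F}
\newcommand{\dd}{{\rm d}}
\newcommand{\Supp}{{\rm Supp}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\Ric}{{\rm Ric}}

\begin{document}

\title[The noncompact Llarull theorem and the universal covering]{Llarull's theorem on noncompact manifolds\\ with spin universal covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a connected oriented noncompact complete Riemannian manifold of dimension $n\geq 2$ whose universal covering $\tM$ is spin. Let $f:M\to S^n(1)$ be locally constant near infinity and of nonzero degree, and let $\mu_1,\dots,\mu_n$ be the singular values of $\dd f$. We prove that $-\gamma\Delta+k^{TM}-\sum_{i\neq j}\mu_i\mu_j$ fails to be nonnegative on $\tM$ for every $0\leq\gamma<\frac{4n}{n-1}$. This range is optimal. In particular, if $f$ is area decreasing and $k^{TM}\geq n(n-1)$ on the support of $\dd f$, then $\inf(k^{TM})$ is negative and at most $-\frac{4n}{n-1}\lambda_0(\tM)$. We also give a local version in which nothing is assumed about the ends of $M$.
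\end{abstract}

\maketitle

\section{Introduction}

A theorem of Llarull \cite{Ll}, proved with a twisted Dirac operator, says that on a closed spin manifold of dimension $n\geq 3$ with scalar curvature $k^{TM}\geq n(n-1)$, every area decreasing map of nonzero degree to the unit sphere $S^n(1)$ is an isometry. Here and below, area decreasing is meant in the non-strict sense.

Gromov (cf. \cite{G23}) asked for a noncompact version. Let $M$ be a noncompact complete spin manifold, and let $f:M\to S^n(1)$ be area decreasing, locally constant near infinity and of nonzero degree. Suppose that
\begin{equation}\label{1.1}
k^{TM}\geq n(n-1)\quad\text{on }\Supp(\dd f).
\end{equation}
Then $\inf(k^{TM})<0$. This is due to Zhang \cite{Z20} for even $n$, and to Li, Su, Wang and Zhang \cite{LSWZ} for odd $n$.

Several refinements are known for spin $M$. Shi \cite{Shi} estimates $\inf(k^{TM})$ in terms of the width of a region of positive scalar curvature around $\Supp(\dd f)$. Liu \cite{Liu} proves the sharp bound $\inf(k^{TM})\leq-\frac{4n}{n-1}\lambda_0(M)$, where $\lambda_0$ denotes the bottom of the $L^2$-spectrum of the Laplacian. Versions involving the singular values of $\dd f$, in the manner of Listing \cite{Lis}, appear in \cite[Appendix A]{CLZ} and \cite[Theorem 3.3]{WWX}. The latter rules out a strict pointwise inequality for a weighted scalar curvature. For \emph{distance} decreasing maps, the spin condition has been removed by Wang, Wang, Xie and Zhu \cite{WWXZ}; see \cite{Zhu} for noncompact manifolds.

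In this paper we keep the area decreasing setting, and we move both the spin condition and the spectral estimate to the universal covering $\tM$. Let $\mu_1,\dots,\mu_n$ be the singular values of $\dd f$, and set
\begin{equation}\label{1.2}
W_f=\sum_{i\neq j}\mu_i\mu_j .
\end{equation}
This is a continuous function, and $W_f\leq n(n-1)$ when $f$ is area decreasing. When $\dd f$ has compact support, $\deg(f)$ means the integral of the pull-back of the normalized volume form. Functions on $M$ and their lifts to $\tM$ are denoted by the same symbol.

\begin{thm}\label{th1}
Let $(M,g^{TM})$ be a connected oriented noncompact complete Riemannian manifold of dimension $n\geq2$ such that $\tM$ is spin. Let $f:M\to S^n(1)$ be a smooth map which is locally constant near infinity and of nonzero degree. If $k^{TM}\geq W_f$ on $\Supp(\dd f)$, then
\begin{equation}\label{1.3}
\inf(k^{TM})<0\qquad\text{and}\qquad \inf(k^{TM})\leq-\frac{4n}{n-1}\,\lambda_0(\tM).
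\end{equation}
In particular, (\ref{1.3}) holds if $f$ is area decreasing and (\ref{1.1}) holds.
\end{thm}

One always has $\lambda_0(\tM)\geq\lambda_0(M)$. Thus Theorem \ref{th1} contains the theorems of \cite{Z20}, \cite{LSWZ} and \cite{Liu} quoted above. It follows from the next result, which has no curvature hypothesis. For a compactly supported Lipschitz function $v$ on $\tM$, put
\begin{equation}\label{1.4}
Q_\gamma(v)=\int_{\tM}\Big(\gamma|\dd v|^2+\big(k^{TM}-W_f\big)v^2\Big).
\end{equation}

\begin{thm}\label{th2}
Let $M$ and $f$ be as in the first two sentences of Theorem \ref{th1}. For every $0\leq\gamma<\frac{4n}{n-1}$ there is $v\in C_c^\infty(\tM)$ with $Q_\gamma(v)<0$.
\end{thm}

The inequality in Theorem \ref{th2} is strict, so the borderline case $k^{TM}\equiv W_f$ is excluded as well. This uses noncompactness, since the Gauss map of any closed convex hypersurface satisfies $k^{TM}\equiv W_f$.

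Our last result applies to every oriented manifold. It shows that the hypotheses are needed only within a fixed distance of $\Supp(\dd f)$.

\begin{thm}\label{th3}
Let $(M,g^{TM})$ be a connected oriented noncompact Riemannian manifold of dimension $n\geq 2$, not necessarily complete. Let $K\subset M$ be a compact connected smooth domain. Let $f:M\to S^n(1)$ be a smooth map of nonzero degree such that $\Supp(\dd f)$ lies in the interior of $K$. Suppose that $k^{TM}\geq W_f$ on $\Supp(\dd f)$, with strict inequality at some point. Then there is $R>0$, depending only on $(K,g^{TM}|_K,f|_K)$, such that $U=\{x:{\rm dist}(x,K)<R\}$ has at least one of the following properties:
\begin{enumerate}
\item[(a)] $U$ is not relatively compact in $M$;
\item[(b)] $k^{TM}<-R^{-2}$ at some point of $U$;
\item[(c)] $w_2(TM)$ is nonzero on some map $S^2\to U$.
\end{enumerate}
\end{thm}

If $f$ is area decreasing and (\ref{1.1}) holds, the required strict inequality holds at every boundary point of $\Supp(\dd f)$.

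\begin{ex}
Theorem \ref{th1} cannot be reduced to the spin case by taking a finite covering. Thompson's group $T$ is an infinite, simple, finitely presented group of circle homeomorphisms containing the half turn (cf. \cite{CFP}). Its Euler class $e$ is nonzero modulo $2$, as one sees by restricting to the subgroup generated by the half turn. For $n\geq7$, let $Y\subset\mathbb R^{n-2}$ be an open regular neighborhood of a finite $2$-complex with fundamental group $T$. Let $M$ be the total space of the plane bundle over $Y$ whose Euler class is the pull-back of $e$. Then $\tM$ is spin, $M$ is not spin, and $M$ has no nontrivial connected finite covering.

Theorem \ref{th1} also improves \cite{Liu} for spin manifolds. For instance, if $M$ is bi-Lipschitz to a noncompact hyperbolic manifold of finite volume, then $\lambda_0(M)=0<\lambda_0(\tM)$.
\end{ex}

\begin{rem}
In every dimension, Liu \cite{Liu} constructs a spin manifold satisfying (\ref{1.1}), with $f$ area decreasing, for which $\inf(k^{TM})=-\frac{4n}{n-1}\lambda_0(M)<0$. In these examples $Q_{4n/(n-1)}\geq0$. Hence the constant in (\ref{1.3}) and the range of $\gamma$ in Theorem \ref{th2} are optimal.
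\end{rem}

\begin{rem}
One would like to have Theorem \ref{th1} with no spin condition at all. We have not been able to prove or disprove this. For area decreasing maps the question is open even on closed manifolds of dimension $n\geq4$ (cf. \cite[Section 1]{WWXZ}). What remains is case (c) of Theorem \ref{th3}.
\end{rem}

Let us describe the proof and the origin of its ingredients. As in \cite{Z20} and \cite{LSWZ}, we add a small potential to a twisted Dirac operator and transplant the result to a closed manifold by doubling. For odd $n$ we use the path of connections from \cite{LSW}. The spinors now live only on an infinite covering, so the index is replaced by Atiyah's $L^2$-index \cite{A}. On closed manifolds this use of the $L^2$-index is well known (cf. \cite{G23}), and it has been combined with the refined Kato inequality to bound $\lambda_0(\tM)$ in \cite{D} and \cite{WZ}.

The borderline case needs a further idea. We couple the twisted spinors to \emph{untwisted} ones, for which the Lichnerowicz formula has the surplus $W_f$. This surplus reduces the error made by the potential from first order to second order in its size $\varepsilon$. If $M$ has infinite volume, the square of the potential then absorbs the error. If the volume is finite, $M$ cannot be Ricci flat near infinity, and we perturb the metric as in \cite{K}.

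Section 2 collects what we need on Clifford algebras and on the $L^2$-index. The closed manifold and the deformed operators are constructed in Section 3. Their invertibility is proved in Section 4, and the three theorems are proved in Section 5.

\section{Clifford algebras and the $L^2$-index}

Let $\Sigma$ be an irreducible Hermitian module over the complex Clifford algebra of $\mathbb R^{n+1}$. We write $\tc$ for the Clifford action, so that $\tc(x)^2=-|x|^2$. On the trivial bundle $S^n(1)\times\Sigma$, consider the unitary connections
\[
\nabla^u=\dd+u\,\omega,\qquad \omega=\tc(x)^{-1}\tc(\dd x),\qquad 0\leq u\leq1 .
\]
We have $\dd\omega=-\omega^2$, and $\omega(X)\omega(Y)=\tc(X)\tc(Y)$ for tangent vectors $X,Y$. So the curvature is $R^u=-u(1-u)\omega^2$. For orthonormal $X,Y$ this gives
\begin{equation}\label{2.1}
|R^u(X,Y)|=2u(1-u)\leq\tfrac12 .
\end{equation}
Fix $p_0\in S^n(1)$. Below, $\epsilon_1,\dots,\epsilon_n$ is an oriented orthonormal basis of $T_xS^n(1)$.

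Suppose that $n$ is even. Then $\nabla^{1/2}$ commutes with $\tc(x)$. Let $E$ be the $+1$-eigenbundle of $\sqrt{-1}\,\tc(x)$, with the connection $\nabla^{1/2}$. \emph{For even $n$ the parameter $u$ always equals $\frac12$.} The product $\tc(x)\tc(\epsilon_1)\cdots\tc(\epsilon_n)$ is a nonzero constant scalar on $\Sigma$. Hence $\omega^n(\epsilon_1,\dots,\epsilon_n)=n!\,\tc(\epsilon_1)\cdots\tc(\epsilon_n)$ is a nonzero constant scalar on $E$, and
\begin{equation}\label{2.2}
\int_{S^n(1)}\ch(E)\neq0 .
\end{equation}

Suppose that $n$ is odd. Then $\Sigma=\Sigma_+\oplus\Sigma_-$, and we let $E=S^n(1)\times\Sigma_+$ with the connections $\nabla^u$, $0\leq u\leq 1$. The map $G(x)=\tc(p_0)^{-1}\tc(x)\in U(\Sigma_+)$ satisfies
\[
G(p_0)={\rm Id},\qquad \nabla^1=G^{-1}\circ\nabla^0\circ G .
\]
Let $\overline E$ be the bundle on $S^n(1)\times S^1$ obtained from $E\times[0,1]$ by identifying the two ends through $G$. Computing with the path $\nabla^u$ shows that the integral of $\ch(\overline E)$ is a nonzero multiple of $\int_{S^n(1)}{\rm tr}_{\Sigma_+}(\omega^n)$. Now $\omega^n(\epsilon_1,\dots,\epsilon_n)=-n!\,\tc(x)\tc(\epsilon_1)\cdots\tc(\epsilon_n)$ is a nonzero constant scalar on $\Sigma_+$. Therefore
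\begin{equation}\label{2.3}
\int_{S^n(1)\times S^1}\ch(\overline E)\neq0 .
\end{equation}

Let $X\to Y$ be a principal $\Gamma$-covering, not necessarily connected. Call a spin structure on $X$ \emph{invariant} if the action of $\Gamma$ lifts to an action on it of a central extension $\widehat\Gamma$ of $\Gamma$ by $\{\pm1\}$. If $Y$ is oriented and $X$ is connected, simply connected and spin, then the spin structure of $X$ is unique, and hence invariant.

We use the following form of the $L^2$-index theorem (\cite{A}; see \cite[Chapter 15]{R} for the heat equation proof, and \cite{G91} for central extensions).

\begin{prop}\label{p2}
Let $Y$ be a closed oriented even dimensional Riemannian manifold, and let $X\to Y$ be a principal $\Gamma$-covering with an invariant spin structure. Let $E_\pm$ be Hermitian bundles with unitary connections on $Y$, lifted to $X$. Let $\mathcal D=D^{E_+}\oplus(-D^{E_-})$ be the sum of the twisted Dirac operators on $X$, with the spinor grading reversed on the second summand. Let $\Phi$ be a smooth, odd, self-adjoint, $\widehat\Gamma$-invariant bundle endomorphism. Suppose that, for some $c>0$, one has $\|(\mathcal D+\Phi)s\|\geq c\|s\|$ for all compactly supported smooth $s$. Then
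\[
\int_Y\widehat A(TY)\big(\ch(E_+)-\ch(E_-)\big)=0 .
\]
\end{prop}

\begin{proof}
We indicate why the extension makes no difference. If $P,P'$ are $\widehat\Gamma$-equivariant smoothing operators, then ${\rm tr}\,P(x,x)$ and ${\rm tr}\big(P(x,y)P'(y,x)\big)$ are $\Gamma$-invariant functions. This is all that is used to define the $\Gamma$-trace and to prove its trace property. So, as usual, the $\Gamma$-supertrace of $\exp(-t(\mathcal D+r\Phi)^2)$ is independent of $t>0$ and $r\in[0,1]$. For $r=0$ and $t\to0$ it converges to the stated integral, by the local index theorem. For $r=1$ and $t\to\infty$ it converges to $0$, because $\mathcal D+\Phi$ is essentially self-adjoint and its square is at least $c^2$.
\end{proof}

\section{The closed manifold and the deformed operators}

In Sections 3 and 4, $M$ is a connected oriented noncompact Riemannian manifold of dimension $n\geq2$, not necessarily complete, whose universal covering $\pi:\tM\to M$ is spin. We write $\Gamma$ for the deck group, and $\widetilde\Omega=\pi^{-1}(\Omega)$ for $\Omega\subset M$. The map $f:M\to S^n(1)$ has nonzero degree, and $\Supp(\dd f)$ lies in the interior of a compact connected smooth domain $K$.

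\subsection{Making the map constant, and doubling}

Take a collar $\partial K\times[0,3]\subset K$ disjoint from $\Supp(\dd f)$, with $\partial K=\partial K\times\{0\}$. On each component of the collar, $f$ is constant. Following \cite{SWZ} (cf. also \cite{CZ}), we redefine $f$ there by a smooth curve in the collar variable. The curve equals $p_0$ on $[0,2]$ and equals the old value near $3$. We also set $f=p_0$ outside $K$.

On the modified region, both the old and the new differential have rank at most one. So this changes neither $\deg(f)$ nor $W_f$, for any metric on $M$. In the rest of Sections 3 and 4, $f$ denotes the modified map.

Fix a smooth function $\phi:M\to[0,1]$ which equals $1$ near $\overline{M\setminus K}$ and is supported in $(M\setminus K)\cup(\partial K\times[0,1])$. Then $f=p_0$ near $\Supp(\phi)$.

Let $\psi:M\to[0,\frac\pi2]$ be a compactly supported smooth function which equals $\frac\pi2$ near $K$. It will be chosen in Section 4. Take a compact smooth domain $N\subset M$ containing $\Supp(\psi)$ in its interior, and let $\hM$ be the double of $N$. We give $\hM$ any metric which agrees with $g^{TM}$ near $\Supp(\psi)$ in the first copy of $N$. On the second copy we put $f=p_0$, $\phi=1$ and $\psi=0$. The extended map $f:\hM\to S^n(1)$ has the same degree as before.

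Let $X$ be the double of $\widetilde N$. It is a principal $\Gamma$-covering of $\hM$. After an invariant smoothing of corners, $X$ is the boundary of $\widetilde N\times[-1,1]$. Hence $X$ has an invariant spin structure which agrees with that of $\tM$ on the first copy of $\widetilde N$.

\subsection{The deformed twisted Dirac operators}

The following definitions apply both on $\tM$ and on $X$. Let $S$ be the spinor bundle. Let $\mE$ be the lift of $f^*E$, with the pull-back of $\nabla^u$. Let $\mF$ be the trivial bundle with fiber $E_{p_0}$ and the trivial connection. Near the lift of $\Supp(\phi)$, the bundles $\mE$ and $\mF$ coincide together with their connections.

Denote the twisted Dirac operators by $D^{\mE,u}$ and $D^{\mF}$. For $\varepsilon>0$, define on $(S\otimes\mE)\oplus(S\otimes\mF)$ the formally self-adjoint operator
\begin{equation}\label{3.1}
B_u=\begin{pmatrix}D^{\mE,u}&\varepsilon\phi\\ \varepsilon\phi&-D^{\mF}\end{pmatrix}.
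\end{equation}
Squaring (\ref{3.1}) gives, for compactly supported smooth $s=(s_1,s_2)$,
\begin{equation}\label{3.2}
\|B_us\|^2=\|D^{\mE,u}s_1\|^2+\|D^{\mF}s_2\|^2+\varepsilon^2\|\phi s\|^2+2\varepsilon\,{\rm Re}\,\big(c(\dd\phi)s_2,s_1\big)_{L^2}.
\end{equation}

\begin{prop}\label{p3}
There is no $c>0$ such that $\|B_us\|\geq c\|s\|$ for all $u$ and all compactly supported smooth sections $s$ on $X$.
\end{prop}

\begin{proof}
Suppose that such a $c$ exists.

Let $n$ be even. Then $B_{1/2}$ has the form treated in Proposition \ref{p2}, with $E_+=f^*E$ and $E_-$ trivial of the same rank. The class $\ch(E)-{\rm rk}(E)$ lies in $H^n(S^n(1))$. So the integral in Proposition \ref{p2} equals $\deg(f)\int_{S^n(1)}\ch(E)$. This is nonzero by (\ref{2.2}), a contradiction.

Let $n$ be odd. Since $G\circ f={\rm Id}$ on $\Supp(\phi)$, the operators $B_0$ and $B_1$ are conjugate by $(G\circ f)\oplus{\rm Id}$. For $L>0$, choose a smooth function $u:[0,L]\to[0,1]$ with $u=0$ near $0$, $u=1$ near $L$, and $|u'|\leq2/L$. Gluing the ends by $(G\circ f)\oplus{\rm Id}$, we obtain on $X\times(\mathbb R/L\mathbb Z)$ the operator
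\[
\mathcal B=\begin{pmatrix}0&-\partial_t+B_{u(t)}\\ \partial_t+B_{u(t)}&0\end{pmatrix}.
\]
It has the form treated in Proposition \ref{p2}, where $E_+$ is the pull-back of $\overline E$ and $E_-$ is trivial. To see this, interchange the two copies of $S\otimes\mF$.

The derivative $\partial_uB_u$ is a bundle endomorphism lifted from $\hM$, so it is bounded by a constant $C$. Integration by parts in $t$ gives
\[
\|(\pm\partial_t+B_{u(t)})s\|^2=\|\partial_ts\|^2+\|B_{u(t)}s\|^2\mp\big(u'(\partial_uB_u)s,s\big)_{L^2}\geq\Big(c^2-\frac{2C}{L}\Big)\|s\|^2 .
\]
So Proposition \ref{p2} applies when $L$ is large. The even cohomology of $S^n(1)\times S^1$ lies in degrees $0$ and $n+1$. Hence the integral in that proposition equals $\deg(f)\int\ch(\overline E)$. This is nonzero by (\ref{2.3}), again a contradiction.
\end{proof}

\section{The invertibility of the deformed operators}

In this section, $v$ denotes a compactly supported Lipschitz function on $\tM$. We first need a Poincar\'e type inequality on the covering.

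\begin{lemma}\label{l1}
Let $\Omega\subset M$ be a compact connected smooth domain, and let $p\in L^\infty(\Omega)$ satisfy $\int_\Omega p>0$. There are $c,\tau_0>0$, depending only on $(\Omega,g^{TM}|_\Omega,p)$, such that
\[
\int_{\widetilde\Omega}\big(|\dd v|^2+\tau pv^2\big)\geq c\,\tau\int_{\widetilde\Omega}v^2\qquad\text{for all $v$ and all }0<\tau\leq\tau_0 .
\]
\end{lemma}

\begin{proof}
Put $\bar v(x)=\big(\sum_{\pi(y)=x}v(y)^2\big)^{1/2}$. This function is Lipschitz, and almost everywhere
\[
|\dd\bar v|^2(x)\leq\sum_{\pi(y)=x}|\dd v|^2(y).
\]
So it suffices to prove the inequality for $\bar v$ on $\Omega$.

Write $\bar v=m+w$, with $m$ constant and $\int_\Omega w=0$. The Poincar\'e inequality gives $\int_\Omega|\dd\bar v|^2\geq\nu\int_\Omega w^2$ for some $\nu>0$. The Cauchy--Schwarz inequality gives $\int_\Omega p\bar v^2\geq\frac12m^2\int_\Omega p-C\int_\Omega w^2$. For $\tau\leq\min\{1,\nu/(2C)\}$, the left hand side of the desired inequality is therefore at least
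\[
\frac\nu2\int_\Omega w^2+\frac\tau2m^2\int_\Omega p .
\]
Since $\int_\Omega\bar v^2=m^2\vol(\Omega)+\int_\Omega w^2$, the lemma follows.
\end{proof}

The first step of this proof also shows that $\lambda_0(\tM)\geq\lambda_0(M)$.

\begin{lemma}\label{l2}
For $0\leq\gamma<\frac{4n}{n-1}$ there is $A=A(n,\gamma)\geq4$ such that, for all $u$ and all compactly supported smooth sections $s_1,s_2$ on $\tM$,
\[
A\|D^{\mE,u}s_1\|^2\geq Q_\gamma(|s_1|),\qquad A\|D^{\mF}s_2\|^2\geq Q_\gamma(|s_2|)+\int_{\tM}W_f|s_2|^2 .
\]
\end{lemma}

\begin{proof}
Let $D$ be either operator, and let $s$ be a section on which it acts. At a point where $s\neq0$, choose an orthonormal basis with $\nabla|s|$ proportional to $e_1$. Then $\big|\dd|s|\big|\leq|\nabla_{e_1}s|$, and
\[
|\nabla_{e_1}s|\leq|Ds|+\Big((n-1)\sum_{j>1}|\nabla_{e_j}s|^2\Big)^{1/2}.
\]
For $a,b\geq0$ and $0<\eta<1$ one has $(a-b)_+^2\geq(1-\eta)a^2-\eta^{-1}b^2$. This yields the refined Kato inequality
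\begin{equation}\label{4.1}
|\nabla s|^2\geq\frac{n-\eta}{n-1}\big|\dd|s|\big|^2-\frac{|Ds|^2}{(n-1)\eta}\qquad\text{almost everywhere}.
\end{equation}
Choose $\eta$ with $4(n-\eta)/(n-1)\geq\gamma$, and put $A=4+4/((n-1)\eta)$.

The Lichnerowicz formula reads
\[
D^2=\nabla^*\nabla+\frac{k^{TM}}4+\sum_{i<j}c(e_i)c(e_j)R(e_i,e_j),
\]
where $R$ is the curvature of the twisting bundle and $\{e_i\}$ is any orthonormal basis. For $\mF$ the last term vanishes. For $\mE$, choose the basis so that $\dd f(e_i)=\mu_i\epsilon_i$ with $\{\epsilon_i\}$ orthonormal. By (\ref{2.1}), the last term has norm at most $\frac12\sum_{i<j}\mu_i\mu_j=\frac14W_f$. Integrating and using (\ref{4.1}) gives both inequalities.
\end{proof}

We now fix constants $0\leq\gamma<\frac{4n}{n-1}$ and $\delta>0$, and a bounded measurable function $q\geq0$ on $M$. We assume that
\begin{equation}\label{4.2}
\int_Mq>0\qquad\text{or}\qquad\vol(M)=\infty .
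\end{equation}
For $\theta\geq0$, consider the condition
\begin{equation}\label{4.3}
Q_\gamma(v)\geq\int_{\tM}\big(\delta|\dd v|^2+(q-\theta)v^2\big)\qquad\text{for all }v .
\end{equation}

\begin{prop}\label{p4}
There is $\varepsilon>0$, independent of $\theta$, such that (\ref{4.3}) implies
\begin{equation}\label{4.4}
\|B_us\|^2\geq\Big(\frac{\varepsilon^2}2-\frac\theta4\Big)\|s\|^2
\end{equation}
for all $u$ and all compactly supported smooth $s$ on $\tM$. If $\int_Kq>0$, then $\varepsilon$ can be chosen to depend only on $\gamma$, $\delta$ and the restrictions of $g^{TM}$, $f$, $q$ to $K$.
\end{prop}

\begin{proof}
Put $v_i=|s_i|$. By Lemma \ref{l2}, (\ref{4.3}) and $A\geq4$,
\begin{align}
\|D^{\mE,u}s_1\|^2+\frac\theta4\|s_1\|^2&\geq\frac1A\int_{\tM}\big(\delta|\dd v_1|^2+qv_1^2\big),\label{4.5}\\
\|D^{\mF}s_2\|^2+\frac\theta4\|s_2\|^2&\geq\frac1A\int_{\tM}\big(\delta|\dd v_2|^2+W_fv_2^2\big).\label{4.6}
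\end{align}
Since $\deg(f)\neq0$, the map $f$ has rank $n$ somewhere in $K$, and so $\int_KW_f>0$. By Lemma \ref{l1}, the right hand side of (\ref{4.6}) is at least $a\int_{\widetilde K}v_2^2$ for some constant $a>0$.

Let $b=\max|\dd\phi|$. Since $\dd\phi$ is supported in $K$, the last term of (\ref{3.2}) is at least
\[
-2\varepsilon b\int_{\widetilde K}v_1v_2\geq-\frac a2\int_{\widetilde K}v_2^2-\frac{2b^2\varepsilon^2}a\int_{\widetilde K}v_1^2 .
\]
Define $p=\phi^2-\frac{2b^2}a\mathbf 1_K-\frac12$. This function is bounded, does not depend on $\varepsilon$, and equals $\frac12$ outside $K$. If $\varepsilon^2\leq a$, then $\frac a2\mathbf 1_K+\varepsilon^2\phi^2\geq\frac{\varepsilon^2}2$ everywhere. Combining these estimates with (\ref{3.2}) and (\ref{4.5}), we get
\begin{equation}\label{4.7}
\|B_us\|^2\geq\Big(\frac{\varepsilon^2}2-\frac\theta4\Big)\|s\|^2+\int_{\tM}\Big(\frac\delta A|\dd v_1|^2+\Big(\frac qA+\varepsilon^2p\Big)v_1^2\Big).
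\end{equation}

By (\ref{4.2}), there are a compact connected smooth domain $\Omega\supset K$ and a number $\Lambda\geq0$ such that
\[
\int_\Omega(p+\Lambda q)>0 .
\]
Indeed, if $\int_Mq>0$, take $\Omega$ with $\int_\Omega q>0$ and then take $\Lambda$ large. If $\vol(M)=\infty$, take $\Lambda=0$ and $\Omega$ of large volume.

The integrand in (\ref{4.7}) is nonnegative outside $\widetilde\Omega$. If $A\Lambda\varepsilon^2\leq1$, its integral over $\widetilde\Omega$ is at least
\[
\frac\delta A\int_{\widetilde\Omega}\Big(|\dd v_1|^2+\frac{A\varepsilon^2}\delta(p+\Lambda q)v_1^2\Big).
\]
By Lemma \ref{l1}, this is nonnegative when $\varepsilon$ is small. This proves (\ref{4.4}). If $\int_Kq>0$, we may take $\Omega=K$, and then every choice involves only the data on $K$.
\end{proof}

We next transfer this estimate to $X$.

\begin{prop}\label{p5}
Let $\varepsilon$ be as in Proposition \ref{p4}. Suppose that $\{x\in M:{\rm dist}(x,K)\leq r\}$ is compact for every $r<4/\varepsilon$. Then (\ref{4.3}) fails for $\theta=\varepsilon^2/16$, and hence for all smaller $\theta\geq0$.
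\end{prop}

\begin{proof}
Suppose that (\ref{4.3}) holds with $\theta=\varepsilon^2/16$. Since $\pi<4$, smoothing a function of the distance to $K$ gives a function $\psi$ as in Section 3.1 with $|\dd\psi|\leq\varepsilon/2$. Construct $X$ from this $\psi$, and put $\chi_1=\sin\psi$ and $\chi_2=\cos\psi$.

Let $s$ be a compactly supported smooth section on $X$. From $\chi_1\dd\chi_1+\chi_2\dd\chi_2=0$ we get
\begin{equation}\label{4.8}
\|B_us\|^2=\|B_u(\chi_1s)\|^2+\|B_u(\chi_2s)\|^2-\int_X|\dd\psi|^2|s|^2 .
\end{equation}
The section $\chi_1s$ may be viewed as a section on $\tM$, so (\ref{4.4}) applies to it. Near the support of $\chi_2s$ we have $\phi=1$. So (\ref{3.2}) gives $\|B_u(\chi_2s)\|^2\geq\varepsilon^2\|\chi_2s\|^2$, whatever the metric is there. By (\ref{4.8}),
\[
\|B_us\|^2\geq\Big(\frac12-\frac1{64}-\frac14\Big)\varepsilon^2\|s\|^2
\]
for all $u$. This contradicts Proposition \ref{p3}.
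\end{proof}

\section{Proofs of Theorems \ref{th1}, \ref{th2} and \ref{th3}}

\begin{proof}[Proof of Theorem \ref{th2}]
Suppose that $Q_\gamma\geq0$ on $C_c^\infty(\tM)$. By approximation, $Q_\gamma\geq0$ on all compactly supported Lipschitz functions. Choose $K$ as in Section 3, and choose $\delta>0$ with $\gamma+3\delta<\frac{4n}{n-1}$.

For a complete metric, the compactness hypothesis of Proposition \ref{p5} always holds. So it suffices to verify (\ref{4.2}) and (\ref{4.3}) with $\theta=0$, for some complete metric on $M$ and some admissible choice of the constants and of $q$. Put $V=k^{TM}-W_f$.

\smallskip
\emph{Case 1: $\vol(M)=\infty$.} We have $Q_{\gamma+\delta}(v)\geq\delta\|\dd v\|^2$, so we can take $q=0$.

\smallskip
\emph{Case 2: $V\not\equiv0$.} Choose $\varphi\in C_c^\infty(M)$ with $\int_M\varphi V<0$, and a compact connected smooth domain $\Omega\supset\Supp(\varphi)$. For small $\tau>0$, expanding $Q_\gamma(e^{\tau\varphi}v)$ and using the Cauchy--Schwarz inequality gives
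\[
0\leq Q_\gamma(e^{\tau\varphi}v)\leq Q_\gamma(v)+\int_{\widetilde\Omega}\big(2\tau\varphi Vv^2+\delta|\dd v|^2+C\tau^2v^2\big),
\]
where $C$ is independent of $\tau$ and $v$. Apply Lemma \ref{l1} with $p=-2\varphi V/\delta$. We obtain
\[
Q_{\gamma+3\delta}(v)\geq\delta\|\dd v\|^2+\big(\delta c\tau-C\tau^2\big)\int_{\widetilde\Omega}v^2 .
\]
For small $\tau$, this is (\ref{4.3}) with $q$ a positive multiple of $\mathbf 1_\Omega$.

\smallskip
\emph{Case 3: $\vol(M)<\infty$ and $V\equiv0$.} We first show, by Yau's argument \cite{Y}, that $\Ric$ does not vanish identically outside $K$. Suppose that it does. Let $\sigma$ be a unit speed ray, and choose $t_0$ such that $K\subset B(\sigma(0),t_0-1)$. For $r>1$, the ball $B(\sigma(t_0+r),r+1)$ misses $K$, so it is Ricci flat. Moreover,
\[
B(\sigma(t_0),1)\subset B(\sigma(t_0+r),r+1)\setminus B(\sigma(t_0+r),r-1).
\]
The Bishop--Gromov inequality now gives
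\[
\vol\big(B(\sigma(t_0),1)\big)\leq\Big(1-\Big(\frac{r-1}{r+1}\Big)^n\Big)\vol(M).
\]
Letting $r\to\infty$ gives a contradiction.

So there are a small closed ball $\Omega\subset M\setminus K$ and a smooth function $\chi\geq0$, supported in its interior, with $\int\chi|\Ric|^2>0$. On $\Omega$ we have $k^{TM}=W_f=0$. For small $\tau>0$, the metric $g_\tau=g^{TM}-\tau\chi\Ric$ is complete, and $W_f$ is the same for $g_\tau$ as for $g^{TM}$.

By the variation formula for the scalar curvature, the scalar curvature of $g_\tau$ on $\Omega$ is $\tau p+O(\tau^2)$. Here $p$ is the sum of $\chi|\Ric|^2$ and the divergence of a vector field supported in the interior of $\Omega$. Thus $\int_\Omega p>0$. Let $Q^\tau_3$ and $\|\cdot\|_\tau$ be defined with respect to $g_\tau$. Since $g_\tau=g^{TM}+O(\tau)$, Lemma \ref{l1} gives, for small $\tau$,
\begin{align*}
Q^\tau_3(v)&\geq\|\dd v\|_\tau^2+\int_{\widetilde\Omega}\big(|\dd v|^2+(\tau p-C\tau^2)v^2\big)\\
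&\geq\|\dd v\|_\tau^2+(c\tau-C\tau^2)\int_{\widetilde\Omega}v^2 .
\end{align*}
The integrals over $\widetilde\Omega$ are taken with respect to $g^{TM}$. Since $3<\frac{4n}{n-1}$, this verifies (\ref{4.2}) and (\ref{4.3}) for $g_\tau$.

\smallskip
Each case contradicts Proposition \ref{p5}, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
By Theorem \ref{th2} with $\gamma=0$, there is a point where $k^{TM}<W_f$. By hypothesis, this point lies outside $\Supp(\dd f)$, where $W_f=0$. Hence $\inf(k^{TM})<0$.

It follows that $k^{TM}-W_f\geq\inf(k^{TM})$ on all of $M$. We may assume that this infimum is finite. For $0\leq\gamma<\frac{4n}{n-1}$, the function $v$ given by Theorem \ref{th2} satisfies
\[
0>Q_\gamma(v)\geq\big(\gamma\lambda_0(\tM)+\inf(k^{TM})\big)\|v\|^2 .
\]
Letting $\gamma\to\frac{4n}{n-1}$ gives (\ref{1.3}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
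Take $\gamma=\delta=1$ and $q=(k^{TM}-W_f)_+\mathbf 1_K$. Then $\int_Kq>0$. Let $\varepsilon$ be the number constructed in the proof of Proposition \ref{p4} with $\Omega=K$. It depends only on $(K,g^{TM}|_K,f|_K)$. Set $R=4/\varepsilon$.

Suppose that (a), (b) and (c) all fail. The set $U$ is connected. Since (c) fails, the Hurewicz theorem shows that the universal covering of $U$ is spin. So Sections 3 and 4 apply with $U$ in place of $M$.

Since (b) fails, we have $k^{TM}-W_f\geq q-R^{-2}$ on $U$. Thus (\ref{4.3}) holds with $\theta=R^{-2}=\varepsilon^2/16$. Since (a) fails, the set $\{x:{\rm dist}(x,K)\leq r\}$ is a compact subset of $U$ for every $r<R$. This contradicts Proposition \ref{p5}.
\end{proof}

\end{document}
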